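\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ray}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Global convergence on Hadamard manifolds]{Global convergence of the volume-preserving mean curvature flow on rotationally symmetric pinched Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the volume-preserving mean curvature flow on a rotationally symmetric pinched Hadamard manifold of any dimension $n+1\ge3$, whose radial curvature decreases away from the pole and has bounded derivative. We prove that every weak (flat flow) solution, starting from an arbitrary bounded set of finite perimeter, converges exponentially to the geodesic ball centered at the pole with the same volume. No convexity, smallness or regularity of the initial set is assumed. In particular no volume escapes to infinity and, in contrast with constant curvature, there are no limits made of several balls. The main tool is an almost monotone quantity, built from two weighted integrals over the evolving domain, which detects the position of its outermost part.
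\end{abstract}

\keywords{Volume-preserving mean curvature flow; Hadamard manifolds; flat flow; Heintze--Karcher inequality}
\subjclass[2020]{53E10, 35B40, 49Q20}
\maketitle

\section{Introduction and statement of main results}

A family of bounded domains $E(t)$ in a Riemannian manifold $(\cM^{n+1},g)$ moves by the \emph{volume-preserving mean curvature flow} if the outer normal velocity of its boundary is
\begin{equation}\label{flow}
V=\lambda(t)-H.
\end{equation}
Here $H$ is the sum of the principal curvatures, and $\lambda(t)$ is chosen so that the volume stays constant. The perimeter decreases, so one hopes that the flow deforms every domain into a solution of the isoperimetric problem. There are three obstacles. Singularities can form, the domain can split into several bubbles, and bubbles can drift to infinity.

We work on rotationally symmetric manifolds
\[
g=dr^2+\varphi(r)^2g_{\mathbb S^n},\qquad r\in[0,\infty),
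\]
which are smooth at the pole $r=0$ and whose radial curvature $K=-\varphi''/\varphi$ satisfies
\begin{equation}\label{hyp}
-b^2\le K\le -a^2<0,\qquad K'\le0,\qquad \sup|K'|<\infty .
\end{equation}
These are pinched Hadamard manifolds. We write $B_r$ for the ball of radius $r$ centered at the pole.

For rotationally symmetric pinched Hadamard surfaces with decreasing curvature, Albert-Nicl\`os and Cabezas-Rivas \cite{AC} proved a dichotomy for convex initial curves. The flow either converges to a circle centered at the pole, or diverges to infinity along a sequence of times. They exclude the second alternative under an additional condition on the initial curve.

We show that in all higher dimensions the first alternative always holds, whatever the initial set. To pass through singularities we use \emph{flat flows}, the weak solutions obtained by minimizing movements (see Section \ref{sec:basic}).

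\begin{thm}\label{main}
Let $n\ge2$ and let $\cM^{n+1}$ satisfy \eqref{hyp}. Let $E_0$ be a bounded set of finite perimeter and positive volume, let $E(t)$ be any flat flow of \eqref{flow} starting from $E_0$, and define $R$ by $|B_R|=|E_0|$. Then the following hold, inclusions being understood up to null sets.
\begin{enumerate}
\item[\rm(1)] If $K$ is not constant, there is $L<\infty$ such that $E(t)\subset B_L$ for all $t$.
\item[\rm(2)] If $K(r)<K(0)$ for all $r>0$, then for every $\eps>0$
\[
B_{R-\eps}\subset E(t)\subset B_{R+\eps}\qquad\text{for all large }t .
\]
\item[\rm(3)] Under the hypothesis of {\rm(2)}, there are $C,c>0$ such that
\[
|E(t)\triangle B_R|+|P(E(t))-P(B_R)|\le Ce^{-ct}.
\]
\end{enumerate}
\end{thm}

The condition in (2) cannot be dropped. If $K$ is constant near the pole, every union of small disjoint equal balls placed there is a stationary solution of \eqref{flow}. On the other hand, $K$ may be as close to a constant as we like, and may be exactly constant outside a compact set.

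\begin{rem}\label{rem:surfaces}
The hypothesis $n\ge2$ is used only in \eqref{Slow} below. For $n=1$ the theorem and its proof remain valid whenever that inequality holds, which amounts to
\[
-K'\varphi^3\ge c\,\varphi'\int_0^r(-K')\varphi^2 .
\]
An example is $K=-b^2+(b^2-a^2)(1+r^2)^{-p}$ with $p>0$. We do not treat the remaining surfaces.
\end{rem}

Let us describe the proof. Put $f=\varphi'$. Following Brendle \cite{Br}, we use the conformal metric $f^{-2}g$, and we let $\rho$ be the distance to the complement of $E$ in that metric. The geodesics which realize $\rho$ give a Heintze--Karcher inequality with an explicit defect.

Such an inequality is sensitive to small regions where $H$ is very negative, and the dissipation of the flow, which only bounds $\|H-\lambda\|_{L^2}$, does not control them. However, these regions make $\rho$ increase quickly, and $\rho$ is bounded. Hence they are negligible on average in time, in every dimension.

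The main difficulty is (1). Far from the pole the metric is almost hyperbolic, so the force which pulls a bubble inwards tends to zero, possibly very fast. The bubbles may also touch each other, and they exchange volume through $\lambda(t)$. We consider
\begin{equation}\label{Lintro}
\Theta=\int_Ef,\qquad \Phi=\int_Ef^2\rho,\qquad
\mathcal L=\Theta\,\bigg[\Big(\frac{\Theta}{(n+2)\Phi}\Big)^2-\beta^2\bigg]^{\frac{n+1}2},
\end{equation}
where $-\beta^2$ is the curvature at a radius slightly below that of the outermost bubble. For distant equal balls in hyperbolic space, $\mathcal L$ is asymptotically proportional to the sum of the values of $f$ at the centers, whatever the common radius. We prove that a truncation of $\mathcal L$ can grow only by an amount controlled by the dissipation. The errors due to variable curvature, including those coming from bubbles much closer to the pole, are absorbed by the Heintze--Karcher defect of the outermost part alone. No decay rate for $K$ and no decomposition into bubbles are needed.

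\subsection*{Relation with earlier work}

Convergence of \eqref{flow} for convex data in Euclidean space is due to Gage \cite{Ga} and Huisken \cite{Hu}, who also observed that convexity may be lost in other ambient spaces. In hyperbolic space, convergence was proved for horospherically convex hypersurfaces by Cabezas-Rivas and Miquel \cite{CM}, and under positive sectional curvature by Andrews, Chen and Wei \cite{ACW}. For closed hypersurfaces in variable curvature, the results we know concern data close to small geodesic spheres \cite{AF} or to large coordinate spheres \cite{HY,Ri}. Guan, Li and Wang \cite{GLW} obtained convergence in warped products for a different, local, flow of star-shaped hypersurfaces.

Flat flows go back to \cite{ATW,LS}, and were adapted to \eqref{flow} by Mugnai, Seis and Spadaro \cite{MSS}. Julin and Niinikoski \cite{JN} proved that in $\mathbb R^2$ and $\mathbb R^3$ they approach unions of equal balls, up to translations. Their argument rests on a quantitative form of the Montiel--Ros proof \cite{MR} of Alexandrov's theorem, and it requires $H-\lambda$ to be small in $L^n$. Exponential convergence was obtained in $\mathbb R^2$ \cite{JMPS} and, when the balls are separated, in $\mathbb R^3$ \cite{JMOS}. Eventual smoothness in these dimensions is proved in \cite{AJJ}.

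The stationary counterpart of Theorem \ref{main} is Brendle's classification of constant mean curvature hypersurfaces \cite{Br}, extended to sets of finite perimeter by Maggi and Santilli \cite{MaS}. We take the conformal metric and the basic differential inequality from \cite{Br}. One-sided evolution inequalities for distance functions are a classical device; see \cite{So,CMP}.

\subsection*{Organization of the paper}
Section \ref{sec:basic} contains the estimates for the discrete flow, and Section \ref{sec:geom} the geometric facts which do not involve the flow. They are combined in Section \ref{sec:defect}. Part (1) of Theorem \ref{main} is proved in Section \ref{sec:radial}, and parts (2) and (3) in Section \ref{sec:conv}.

\section{Basic properties of the flow}\label{sec:basic}

Set $v=|E_0|$ and $P_0=P(E_0)$. Unless otherwise stated, $C$ and $c$ are positive constants depending on $\cM$, $v$ and $P_0$. Sets are represented so that their boundary is the support of their perimeter measure, and $\nu$ is the outer normal.

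Fix a small $h>0$. Given $E_k$, let $d_k$ be its signed distance function, negative inside. As in \cite{MSS}, let $E_{k+1}$ be any minimizer of
\[
G\longmapsto P(G)+\frac1h\int_Gd_k+\frac1{\sqrt h}\big||G|-v\big| .
\]
Minimizers exist because $d_k\to\infty$ at infinity. A \emph{flat flow} is a family $E(t)$ such that $E_{\lfloor t/h\rfloor}\to E(t)$ in $L^1$ for every $t>0$, along some sequence $h\to0$. Flat flows exist by the compactness argument of \cite{MSS}; the required estimates are Lemmas \ref{lem:basic} and \ref{lem:outer}(a) below. Put
\[
\cE_k=P(E_k)+\frac{\big||E_k|-v\big|}{\sqrt h},\qquad
\Delta_k=E_k\triangle E_{k+1},\qquad D_k=\frac1{h^2}\int_{\Delta_k}|d_k| .
\]
When the step $k$ is fixed we write $E=E_{k+1}$, $\Sigma=\partial E$, $D=D_k$ and $V=d_k/h$. For any sequence $(x_k)$ we write $\dot x=(x_{k+1}-x_k)/h$.

\begin{lemma}\label{lem:basic}
The following hold at every step.
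\begin{enumerate}
\item[\rm(a)] $\cE_{k+1}+hD_k\le\cE_k$. In particular $P(E_k)\le P_0$ and $\big||E_k|-v\big|\le P_0\sqrt h$.
\item[\rm(b)] $|d_k|\le C\sqrt h$ on $\Delta_k\cup\Sigma$.
\item[\rm(c)] $\Sigma$ is of class $C^2$ outside a closed $\mathcal H^n$-null set, and every point at which it is touched by a ball from one side is regular. There is a constant $\lambda=\lambda_k$ such that $H=\lambda-V$ and
\begin{equation}\label{firstvar}
\int_\Sigma\dv_\Sigma Y=\int_\Sigma(\lambda-V)\langle Y,\nu\rangle
\end{equation}
for all $C^1$ vector fields $Y$. Moreover $|\lambda|\le h^{-1/2}$, with equality if $|E|\ne v$.
\item[\rm(d)] $\int_\Sigma V^2\le CD$ and $|\lambda|\le C(1+\sqrt D)$.
\item[\rm(e)] If $k\ge1$ and $0<\eta\le h^{-1/2}$, then $|\Delta_k|\le Ch(\eta+D/\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\mathbb R^{n+1}$ these facts are in \cite{MSS}. We recall the arguments, which are local. For (a), use $E_k$ as a competitor.

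(b) Suppose that $x\in\overline E$ and $d_k(x)=2s\ge4\sqrt h$. Comparison with $E\setminus B_\sigma(x)$ gives, for a.e.\ $\sigma\le s$,
\[
P(E;B_\sigma(x))+\frac s{2h}|E\cap B_\sigma(x)|\le\mathcal H^n(E\cap\partial B_\sigma(x)).
\]
The isoperimetric inequality then yields $|E\cap B_\sigma(x)|\ge c\sigma^{n+1}$, and hence $s\min(s,1)\le Ch$. The complement is treated in the same way.

(c) By (b), whenever $E\triangle G$ lies within distance $\sqrt h$ of $\Sigma$,
\begin{equation}\label{almostmin}
P(E)\le P(G)+Ch^{-1/2}|E\triangle G| .
\end{equation}
The theory of almost minimizers (\cite[Part III]{Ma}; see \cite{Mo} for the Riemannian setting) gives the stated regularity. It also gives, for $y\in\Sigma$ and $s\le C\sqrt h$, that both $E$ and its complement occupy a definite fraction of $B_s(y)$, and that $P(E;B_s(y))\le Cs^n$. The rest of (c) is the Euler--Lagrange equation.

(d) Let $y\in\Sigma$ and $s=|d_k(y)|/2>0$. The density estimates give $d_k(y)^2\le Cs^{-n}\int_{B_s(y)\cap\Delta_k}|d_k|$. A fixed point $x$ occurs on the right only for a set of $y$ of area at most $C|d_k(x)|^n$, and then $s\ge c|d_k(x)|$. Integrating in $y$ gives the first bound. For the second, use \eqref{firstvar} with $Y=\tanh r\,\partial_r$, which satisfies $|Y|+|\nabla Y|\le C$ and $\dv Y\ge c$.

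(e) By the Heintze--Karcher comparison \cite{HK}, the Jacobian of the normal exponential map, at distance $s\le1$ and before the cut point, is at most $C(1+sH^+)^n$ on the outer side and $C(1+sH^-)^n$ on the inner side. Since $|H|\le Ch^{-1/2}$ on $\partial E_k$, the nearest point projection $\pi_k$ satisfies
\begin{equation}\label{tube}
\int_{\{|d_k|<s\}}u\circ\pi_k\le Cs\int_{\partial E_k}u\qquad(u\ge0,\ s\le\sqrt h).
\end{equation}
Now split $\Delta_k$ according to whether $|d_k|<\eta h$ or not.
\end{proof}

The next lemma is a version of the Luckhaus--Sturzenhecker estimate \cite{LS}. The proof below needs no restriction on the dimension.

\begin{lemma}\label{lem:LS}
Let $k\ge1$, let $E_k,E_{k+1}\subset B_L$, and let $\zeta$ be smooth. Then, with $C$ depending also on $L$ and $\zeta$,
\[
\Big|\frac1h\Big(\int_{E_{k+1}}\zeta-\int_{E_k}\zeta\Big)-\int_\Sigma V\zeta\Big|\le Ch^{1/8}(1+D).
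\]
\end{lemma}

\begin{proof}
In normal coordinates at the pole, let $u$ be the mollification of $\chi_{E_k}$ at scale $\ell=h^{3/4}$, with an even kernel. Apply \eqref{almostmin} for $E_k$ to the superlevel sets of $u$, and integrate over the levels. This gives $P(E_k)\le\int|\nabla u|+Ch^{1/4}$.

Let $\omega_g$ be the volume density. Mollify the components of $-\omega_g\nabla u/|\nabla u|$ and divide by $\omega_g$. The resulting field has length at most $1+C\ell$, and its flux through $\partial E_k$ is $\int|\nabla u|$. After normalization we obtain a field $Y$ with
\[
|Y|\le1,\qquad|\nabla Y|\le Ch^{-3/4},\qquad \int_{\partial E_k}(1-\langle Y,\nu\rangle)\le Ch^{1/4}.
\]
By Lemma \ref{lem:basic}, $|\Delta_k|\le Ch(1+D)$ and $P(E)-P(E_k)\le h^{-1/2}|\Delta_k|$. The divergence theorem then gives $\int_\Sigma(1-\langle Y,\nu\rangle)\le Ch^{1/4}(1+D)$. So, up to the permitted error, we may replace $\int_\Sigma V\zeta$ by
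\[
\int_\Sigma V\zeta\langle Y,\nu\rangle=\frac1h\int(\chi_{E_{k+1}}-\chi_{E_k})\big(\zeta\langle Y,\nabla d_k\rangle+d_k\dv(\zeta Y)\big).
\]
The last term contributes at most $Ch^{1/4}D$. It remains to bound $h^{-1}\int_{\Delta_k}(1-\langle Y,\nabla d_k\rangle)$. Its integrand differs from $(1-\langle Y,\nu\rangle)\circ\pi_k$ by at most $Ch^{-3/4}|d_k|$. The part of $\Delta_k$ where $|d_k|<h^{7/8}$ is handled by \eqref{tube}, and the rest has volume at most $h^{9/8}D$.
\end{proof}

We also need to know that pieces of very small area disappear.

\begin{lemma}\label{lem:outer}
{\rm(a)} $\max_{\overline E_{k+1}}r\le\max_{\overline E_k}r+h|\lambda_k|$. Hence on bounded time intervals the sets $E_k$ are bounded independently of $h$.

{\rm(b)} For every $\sigma\in(0,1]$ there are $\tau\in(0,1)$ and $c_\sigma>0$ such that, if $h$ is small, $kh\ge1$ and $p\in\overline E_k$, then
\[
S:=\sum_{k-\tau/h\le j\le k}h\big(P(E_j;B_\sigma(p))+|E_j\cap B_\sigma(p)|\big)\ge c_\sigma .
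\]
\end{lemma}

\begin{proof}
(a) At a point of $\Sigma$ farthest from the pole we have $H\ge0$, so $d_k\le h\lambda$ there.

(b) Let $s_j=\dist(p,E_j)$, so that $s_{j+1}\ge s_j-C\sqrt h$. If $s_{j+1}\ge\sigma/16$, then $H\ge-C/\sigma$ at a point of $\partial E_{j+1}$ nearest to $p$, whence $s_j-s_{j+1}\le h(|\lambda_j|+C/\sigma)$. The sum of $h|\lambda_j|$ over our window is at most $C\sqrt\tau$. Since $s_k=0$, for small $\tau$ we get $s_j<\sigma/8$ throughout the window.

Thus each point of $U=B_{\sigma/8}(p)$ outside $E_{j+1}$ has its nearest point $\pi_{j+1}$ in $B_\sigma(p)$. Since $d_j$ is $1$-Lipschitz,
\[
d_{j+1}^+-d_j^++|d_j|\chi_{\Delta_j}\ge-h\,(V\circ\pi_{j+1})\,\chi_{\cM\setminus E_{j+1}} .
\]
Fix $N\ge1$ and let $A=P(E_{j+1};B_\sigma(p))$. Outer normal segments from points with $H\le N$ have Jacobian at most $C_N$. At the other points $-V\ge N-|\lambda_j|$. Therefore
\begin{align*}
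\frac1h\int_U(d_{j+1}^+-d_j^+)\ge{}&N\big(|U|-|E_{j+1}\cap U|-C_NA\big)\\
&-|\lambda_j||U|-C_N\sqrt{AD_j}-hD_j .
\end{align*}
Multiplying by $h$ and summing, we find $C\ge N\tau|U|/2-C_N(S+\sqrt S)$. The claim follows on taking $N$ large.
\end{proof}

From now on we fix a flat flow and a sequence $h\to0$ producing it. By Helly's theorem we may assume that $\cE_{\lfloor t/h\rfloor}$ converges for every $t$ to a non-increasing function $\cE(t)$. Let $\cE_\infty=\lim_{t\to\infty}\cE(t)$.

We say that a statement holds \emph{at late times} if there is $T$ such that, for each $T'>T$, it holds for the steps with $T\le kh\le T'$ once $h$ is small enough depending on $T'$. For example, for every $\eps>0$ we have $\sum hD_k\le\eps$ at late times. We write $o_h$ for any term bounded by $C(T')h^{1/8}(1+D_k)$. The sum of $h\,o_h$ over $kh\le T'$ tends to zero with $h$.

\section{Geometric properties of the ambient manifold}\label{sec:geom}

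We may assume that $K\to-b^2$ at infinity. Put
\[
f=\varphi',\qquad X=\varphi\,\partial_r,\qquad Q=1-f^2-K\varphi^2=\int_0^r(-K')\varphi^2,\qquad\gamma=\frac Q{\varphi^2}.
\]
Then $\nabla X=f\,\mathrm{Id}$ and $\nabla f=-KX$. The function $f\ge1$ is increasing, $f\ge a\varphi$, $|\nabla\log f|\le C$, and $f/\varphi\to b$ at infinity. The function $Q\ge0$ is non-decreasing. The sectional curvature of planes tangent to $S_r=\partial B_r$ is $K+\gamma$, a weighted average of $K$ over $[0,r]$. Hence $0\le\gamma\le b^2$. By the last condition in \eqref{hyp}, $\gamma$ is Lipschitz on $\{r\ge1\}$.

A direct computation (cf.\ \cite{Br}) gives
\[
\cS:=f\,\mathrm{Ric}-\nabla^2f+(\Delta f)g=\big(-K'\varphi+(n-1)f\gamma\big)(g-dr^2).
\]
Given a unit vector $\nu$, let $\vartheta\in[0,\pi]$ be its angle with $\partial_r$, and let $q=\langle X,\nu\rangle=\varphi\cos\vartheta$. Since $n\ge2$,
\begin{equation}\label{Slow}
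\cS(\nu,\nu)\ge cf\gamma\sin^2\vartheta .
\end{equation}

In the rest of this section, $E$ is a bounded open set with $|E|\le2v$ and $P(E)\le P_0$, whose boundary $\Sigma$ has the regularity described in Lemma \ref{lem:basic}(c).

\subsection{Slices}
For a function $\eta(r)\ge0$, the coarea formula gives
\begin{equation}\label{coarea}
\int_\Sigma\eta\sin\vartheta=\int_0^\infty\eta(r)P_{S_r}(E\cap S_r)\,dr .
\end{equation}
The divergence theorem for $\partial_r$ on $E\setminus B_r$ shows that $\mathcal H^n(E\cap S_r)\le P_0$. Choose $r_0\ge1$ with $\mathcal H^n(S_{r_0})\ge2P_0$. The isoperimetric inequality on round spheres and Cheeger's inequality then give, for a.e.\ $r\ge r_0$,
\begin{equation}\label{slice}
\mathcal H^n(E\cap S_r)\le CP_{S_r}(E\cap S_r),\qquad\int_{S_r}w^2\le C\int_{S_r}|\nabla^{S_r}w|^2,
\end{equation}
for every Lipschitz function $w$ vanishing outside $E$.

\subsection{Rays}
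Let $\rho$ be the distance to $\cM\setminus E$ in the metric $f^{-2}g$, so that $\rho=0$ outside $E$. The \emph{ray} of a regular point $y\in\Sigma$ is the inner normal geodesic of that metric, stopped when it ceases to realize $\rho$. Almost every $x\in E$ lies on exactly one ray, whose initial point we call $\pi(x)$.

We parametrize the ray by $g$-arclength $s\in[0,\ell(y)]$. Along it, $\nu$ is the opposite of the unit tangent, $A$ and $H$ refer to the level sets of $\rho$, and $J$ is their area element, with $J(0)=1$. Set
\[
\ray G(y)=\int_0^{\ell(y)}GJ\,ds,\qquad m=\ray f,\qquad W=\frac{\ray{f^2}}f,\qquad\delta=nf-(n+1)Hm .
\]
The functions $m$, $W$ and $\delta$ are defined on $\Sigma$, and $\int_EG=\int_\Sigma\ray G$ by the area formula.

For $\beta\in[a,b]$ we measure the deviation from constant curvature $-\beta^2$ by
\[
\mathfrak g=|K+\beta^2|+\frac{1+Q}{f^2},\qquad e=\ray{f\mathfrak g}.
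\]

\begin{lemma}\label{lem:rays}
{\rm(a)} All rays have length at most some $\ell_0=C$. Consequently $f$ is comparable to $f(y)$ along the ray of $y$, we have $cs\le f\rho\le Cs$ and $cm\le W\le Cm$, and the point at arclength $s$ is the center of a ball of radius $cs$ contained in $E$.

{\rm(b)} $\delta\ge0$. If $H(y)\ge0$ then $J\le1$, and if $H(y)\ge-N$ then $m\le C_Nf$.

{\rm(c)} Suppose that $0<H_-\le H(y)\le H_+$, and put $u=n/H$ and $c_n=(n+1)(n+2)$. Then at $y$
\begin{align*}
(n+1)m&=uf+O(\delta),\\
c_nW&=(n+2)uf-\beta^2u^2q+O(\delta+e),\\
c_n\ray{f^2\rho}&=u^2f+O(\delta+e).
\end{align*}

{\rm(d)} If in addition $\delta\le nf/2$, then $\ell(y)\ge s_0>0$, $J\ge c$ on $[0,s_0]$, and
\[
\delta\ge cf(y)\int_0^{s_0}\gamma\sin^2\vartheta\,ds .
\]
In {\rm(c)} and {\rm(d)}, $s_0$ and the constants depend also on $H_\pm$.
\end{lemma}

\begin{proof}
(a) An arc of unit length ending at $z$ has conformal length at least $c/f(z)$. Since rays are minimizing, the points at arclength $1,2,\dots$ are therefore centers of disjoint balls of a fixed radius contained in $E$. Now use $|E|\le2v$ and $|\nabla\log f|\le C$.

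(b), (c) The level sets of $\rho$ move with normal velocity $-f$. The usual variation formulas, which along a fixed ray involve only the $2$-jet of $\Sigma$, give
\[
f'=Kq,\quad q'=\frac{Q-1+Kq^2}f,\quad\rho'=\frac1f,\quad J'=-HJ,\quad
\Big(\frac Hf\Big)'=\frac{\cS(\nu,\nu)}{f^2}+\frac{|A|^2}f,
\]
where primes now denote $d/ds$. Thus $H/f$ is non-decreasing, which gives the bounds on $J$ and $m$ in (b). If $H(y)\le0$, then $\delta\ge0$ trivially.

Assume $H(y)>0$. Define $u=n/H$ along the whole ray, and let
\[
\mu=\frac1n\Big(\frac{\cS(\nu,\nu)}f+|A|^2-\frac{H^2}n\Big)\ge0 .
\]
Then $(fu)'=-f-fu^2\mu$, so $u\le Cu(0)$. Moreover
\[
u'=-1-u^2\mu-\frac{Kqu}f,\qquad(fuJ)'=-(n+1)fJ-fu^2\mu J .
\]
Let $\omega$ be the non-negative measure $fu^2\mu J\,ds$, plus a point mass of size $(fuJ)(\ell)$ at $s=\ell$. For a function $w$ on the ray, set $\mathcal Dw=(n+1)wf-w'fu$. Integration by parts gives
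\begin{equation}\label{parts}
(wfu)(0)=\ray{\mathcal Dw}+\int w\,d\omega .
\end{equation}
With $w=1$ we get $\delta=H(y)\int d\omega\ge0$. This completes (b) and proves the first formula in (c).

Next, the equations above give
\begin{align*}
\mathcal Df&=(n+1)f^2-Kqfu,\\
\mathcal D(qu)&=(n+2)qfu+(1-Q)u^2+qu\cdot fu^2\mu,\\
\mathcal Du&=(n+2)fu+Kqu^2+u\cdot fu^2\mu .
\end{align*}
Hence $w_0=(n+2)f-\beta^2qu$ satisfies
\[
\mathcal Dw_0=c_nf^2+O(f^2\mathfrak g)+O(f)\,fu^2\mu .
\]
Since $\mathcal D(\rho w_0)=\rho\,\mathcal Dw_0-w_0u$, we also have
\[
\mathcal D(\rho w_0+u)=c_nf^2\rho+O(f\mathfrak g)+O(1)\,fu^2\mu .
\]
Inserting these two functions in \eqref{parts} gives the other two formulas.

(d) Now $m\ge cf(y)$. As $J\le1$, the length of the ray is bounded below. For $s\le s_0$, with $s_0$ small,
\[
(fuJ)(s)\ge(n+1)\int_s^\ell fJ\ge cf(y).
\]
So $u$ and $J$ are bounded below on $[0,s_0]$. The claim follows from $\delta=H(y)\int d\omega$ and \eqref{Slow}.
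\end{proof}

\section{The Heintze--Karcher defect along the flow}\label{sec:defect}

We apply the previous section to $E=E_{k+1}$, with $k\ge1$. Let $\rho_k$ be the function $\rho$ of $E_k$, and set
\[
\Theta_k=\int_{E_k}f,\qquad F_k=\max_{\overline E_k}f .
\]
At a fixed step we write $\Theta=\Theta_{k+1}$ and $F=\max(F_k,F_{k+1})$. Note that $\int_\Sigma m=\Theta$ and $\int_\Sigma q=(n+1)\Theta$. Taking $Y=X$ in \eqref{firstvar} gives the Minkowski identity
\begin{equation}\label{mink}
n\int_\Sigma f=(n+1)\lambda\Theta-\int_\Sigma Vq .
\end{equation}

\begin{lemma}\label{lem:evol}
Almost everywhere on $\cM$,
\begin{equation}\label{evol}
\dot\rho\ \ge\ \Big(\frac{V-C\sqrt h\,|V|}f\Big)\circ\pi\cdot\chi_E-\frac{C|d_k|}{hf}\chi_{\Delta_k}.
\end{equation}
Moreover, $\int_\Sigma V^-m\le CF(\sqrt D+D)$.
\end{lemma}

\begin{proof}
Let $\tilde d$ be the signed distance function of $E_k$ in the metric $f^{-2}g$. By Lemma \ref{lem:basic}(b), $\tilde d=(1+O(\sqrt h))\,d_k/f$ on $\Delta_k\cup\Sigma$. For $x\in E$ we have $\rho_{k+1}(x)+\tilde d(x)\ge\tilde d(\pi x)$. Since $\rho_k=\tilde d^{\,-}$, this proves \eqref{evol} on $E$. Outside $E$ it is immediate.

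If $D\le1$, then $H\ge-C$ where $V<0$, so $m\le Cf$ there and the second claim follows. If $D>1$, use $V^-m\le H^+m+|\lambda|m\le f+|\lambda|m$.
\end{proof}

Consider now a step at which $\lambda$ lies in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$. For a small constant $\eps_0\le\lambda_-/2$, let $\Sigma'=\{y\in\Sigma:|V|\le\eps_0\}$ and $\Sigma''=\Sigma\setminus\Sigma'$. Lemma \ref{lem:rays}(c) applies on $\Sigma'$, with constants independent of $\eps_0$, and there
\[
u=\xi+O(|V|),\qquad\text{where }\xi:=n/\lambda .
\]
Define
\[
\cZ=\int_{\Sigma'}\delta+\int_{\Sigma''}(f+m),\qquad I=\int_{\Sigma'}V(\xi f-q),\qquad\mathcal B_0=\int_{\{V>\eps_0\}}Vm .
\]
We call a point $y\in\Sigma'$ and its ray \emph{good} if $\delta(y)\le nf(y)/2$. All other points and rays are \emph{bad}. Clearly
\begin{equation}\label{bad}
\int_{\{\text{bad points}\}}(f+m)\le C\cZ .
\end{equation}

\begin{lemma}\label{lem:defect}
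If $\eps_0$ is small, then for every $N\ge1$
\[
\cZ\le2I+C_NFD+\frac CN\,\mathcal B_0,
\]
where $C$ does not depend on $N$.
\end{lemma}

\begin{proof}
By \eqref{mink} and the definition of $\delta$,
\[
\int_{\Sigma'}\delta=(n+1)\int_{\Sigma'}Vm-\int_\Sigma Vq-\int_{\Sigma''}\big(nf-(n+1)\lambda m\big).
\]
On $\Sigma'$ we have $(n+1)Vm=V\xi f+O(fV^2+\eps_0\delta)$, and the term $\eps_0\delta$ is absorbed on the left. On $\Sigma''$ we have $f+|Vq|\le CfV^2$. Finally, on $\Sigma''$ we have $m\le C_NfV^2$ where $V\le N$, and $m\le Vm/N$ elsewhere.
\end{proof}

\section{A priori control on the radial distance}\label{sec:radial}

In this section $K$ is not constant, so $Q\ge c>0$ for large $r$. We first compare the extent of $E_k$ with $\Theta_k$.

\begin{lemma}\label{lem:extent}
There are $C_1$ and $M_0$ such that, for each $T'$ and all small $h$,
\[
F_k\le C_1\max\big(M_0,\ \max_{j\le k}\Theta_j\big)\qquad(kh\le T').
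\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:outer}(b), with $\sigma=1$, at a point of $\overline E_k$ farthest from the pole. Together with \eqref{mink}, this gives
\[
F_k\le C\sum h\Big(\int_{\partial E_j}f+\Theta_j\Big)\le C\max_{j\le k}\Theta_j+C\Big(\sum hD_{j-1}\Big)^{1/2}\max_{j\le k}F_j,
\]
where the sums are over $k-\tau/h\le j\le k$. At late times the coefficient of $\max F_j$ is at most $1/2$. Earlier times are covered by Lemma \ref{lem:outer}(a).
\end{proof}

Let $\theta\in(0,1/4)$ and let $M$ be large. We say that a step is \emph{at level $M$} if
\[
\theta M\le\Theta_k,\Theta_{k+1}\le2M\qquad\text{and}\qquad F\le2C_1M .
\]
Below, constants may depend on $\theta$ unless we say otherwise, but never on $M$.

\begin{lemma}\label{lem:pressure}
There is an interval $[\xi_-,\xi_+]\subset(0,1/b)$, independent of $\theta$, with the following property. If $\eps_1$ is small and $M$ is large, depending on $\theta$, then $n/\lambda\in[\xi_-,\xi_+]$ at every step at level $M$ with $D\le\eps_1$.
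\end{lemma}

\begin{proof}
In this proof $c$ and $C$ do not depend on $\theta$. By Lemma \ref{lem:basic}(d) we have $\lambda\le C$, and then \eqref{mink} gives $\int_\Sigma f\le C\Theta$. By \eqref{coarea} and \eqref{slice}, $\int_\Sigma f\sin\vartheta\ge c\Theta-C$. So for large $M$ the Cauchy--Schwarz inequality gives $\int_\Sigma f(1-\cos\vartheta)\ge c\Theta$. By \eqref{mink} again,
\[
(n+1)\Big(\frac\lambda n-b\Big)\Theta=\int_\Sigma f(1-\cos\vartheta)+\int_\Sigma(f-b\varphi)\cos\vartheta+O(M\sqrt D).
\]
The second integral is $o(M)$ as $M\to\infty$, because $f/\varphi\to b$. Hence $\lambda/n\ge b+c$.
\end{proof}

We now choose the reference curvature. Define $r_*$ and $\beta$ by
\[
f(r_*+\ell_0)=\frac{\theta M}{4v},\qquad\beta^2=-K(r_*).
\]
For large $M$, both $f$ and $\varphi$ are comparable to $M$ on $\overline E\cap\{r\ge r_*-2\ell_0\}$, and
\begin{equation}\label{top}
\int_{E\cap\{r>r_*+\ell_0\}}f\ge\frac{\theta M}2 .
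\end{equation}
The next lemma is the key point: the defect controls all the errors caused by the variation of the curvature.

\begin{lemma}\label{lem:error}
In the situation of Lemma \ref{lem:pressure}, $\int_{\Sigma'}e^2\le CM\cZ$.
\end{lemma}

\begin{proof}
\emph{Step 1: pointwise bounds.} Let $r\le r_*$. The monotonicity of $K$ gives $\varphi(r)^2|K(r)+\beta^2|\le Q(r_*)$. Since $K$ is bounded, $f\le C(1+\varphi)$ and $Q\le Cf^2$, we obtain
\[
(f\mathfrak g)^2\le C(1+Q(r_*))\le CM^2\gamma(r_*).
\]
For $r\ge r_*$ we have $|K+\beta^2|\le Q(r)/\varphi(r_*)^2$, and therefore $\mathfrak g\le C\gamma$ on $E\cap\{r\ge r_*\}$. As $J\le1$ for rays from $\Sigma'$,
\begin{equation}\label{e1}
e^2\le CM^2\big(\gamma(r_*)+\ray{\gamma\chi_{\{r\ge r_*\}}}^2\big)\qquad\text{on }\Sigma'.
\end{equation}

\emph{Step 2: an estimate with no angular factor.} Let $w=\min(f\rho,s_1)$, where $s_1>0$ is so small that $f\rho<s_1$ implies $s<s_0$ along rays. Then $w\ge cs$ along rays, and $|\nabla^{S_r}w|=\sin\vartheta\,\chi_{\{0<f\rho<s_1\}}$ almost everywhere. Multiply the second inequality in \eqref{slice} by $\gamma(r)$ and integrate in $r$. Using Lemma \ref{lem:rays}(d) on good rays and \eqref{bad} on bad ones, we get
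\begin{equation}\label{e2}
\int_{E\cap\{r>r_*-\ell_0\}}\gamma w^2\le C\int_{\{r>r_*-\ell_0,\ 0<f\rho<s_1\}}\gamma\sin^2\vartheta\le\frac{C\cZ}M .
\end{equation}

\emph{Step 3: the first term in \eqref{e1}.} Suppose that bad rays carry at least half of the integral in \eqref{top}. Then $\cZ\ge cM$, and so $\gamma(r_*)\le b^2\le C\cZ/M$.

Otherwise, the good rays which meet $\{r>r_*+\ell_0\}$ start from a set of area at least $c$. They lie in $\{r>r_*\}$, where $\gamma\ge c\gamma(r_*)$ on $E$ because $Q$ is non-decreasing. Each of them has $\ray{w^2}\ge c$. So \eqref{e2} again gives $\gamma(r_*)\le C\cZ/M$.

\emph{Step 4: the second term in \eqref{e1}.} Only rays meeting $\{r\ge r_*\}$ matter. By \eqref{bad}, the bad ones start from a set of area at most $C\cZ/M$.

On a good one, put $G=\int_0^{s_0}\gamma\,ds$. As $\gamma$ is bounded, non-negative and Lipschitz, we have $\gamma\le C\sqrt G$ on $[0,s_0]$. So at least half of $G$ comes from $s\ge c\sqrt G$, and therefore $G^2\le C\int_0^{s_0}\gamma s^2\,ds$. Since $J\ge c$ on $[0,s_0]$ and $w\ge c$ beyond $s_0$, it follows that $\ray\gamma^2\le C\ray{\gamma w^2}$. Now integrate over the good points and use \eqref{e2}.
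\end{proof}

We can now define the almost monotone quantity. Let
\[
\Phi_k=\int_{E_k}f^2\rho_k,\qquad\bar\xi_k=\frac{(n+2)\Phi_k}{\Theta_k}.
\]
By Lemma \ref{lem:rays}(a), $\bar\xi_k\in[0,\xi_{\max}]$ for some constant $\xi_{\max}>\xi_+$. Choose $\Lambda\in C^2([0,\xi_{\max}])$ such that
\[
\Lambda(x)=(x^{-2}-\beta^2)^{\frac{n+1}2}\ \text{ on }[\xi_-,\xi_+],\qquad0<\Lambda_-\le\Lambda\le\Lambda_+,\qquad\Lambda'\le-c .
\]
This can be done with $\Lambda_\pm$, $c$ and $\|\Lambda\|_{C^2}$ independent of $\beta\in[a,b]$ and of $\theta$. The truncation of \eqref{Lintro} is
\[
\mathcal L_k=\Theta_k\Lambda(\bar\xi_k).
\]

\begin{prop}\label{prop:mono}
For large $M$ and small $h$, every step at level $M$ satisfies
\[
\dot{\mathcal L}\le CMD+o_h .
\]
\end{prop}

\begin{proof}
Put $\Lambda_1(x)=\Lambda(x)-x\Lambda'(x)$ and $\Lambda_2(x)=-(n+2)\Lambda'(x)\ge c$. By the mean value theorem,
\begin{equation}\label{mvt}
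\dot{\mathcal L}=\Lambda_1(\tilde\xi)\dot\Theta-\Lambda_2(\tilde\xi)\dot\Phi
\end{equation}
for some $\tilde\xi$ between $\bar\xi_k$ and $\bar\xi_{k+1}$. By Lemmas \ref{lem:basic}(e) and \ref{lem:evol}, we have $|\dot\Theta|\le CM(1+D)$ and $\dot\Phi\ge-CM(1+D)$. This proves the claim when $D>\eps_1$.

Assume now $D\le\eps_1$, so that $\xi=n/\lambda\in[\xi_-,\xi_+]$. Lemma \ref{lem:LS} gives
\[
\dot\Theta=\int_{\Sigma'}Vf+O(MD)+o_h .
\]
Multiply \eqref{evol} by $f^2$ and integrate. Since $W\le Cf$ where $V\le\eps_0$, for a suitable constant $C_2$ we can write
\[
\dot\Phi=\int_{\Sigma'}VW+\mathcal B-C_2M(D+\sqrt h),\qquad\text{with }\mathcal B\ge c\,\mathcal B_0\ge0 .
\]

We next compare $\tilde\xi$ with $\xi$. The last two formulas give $|\tilde\xi-\bar\xi_{k+1}|\le Ch(1+\mathcal B/M)$. The first and third formulas of Lemma \ref{lem:rays}(c) give
\[
(n+2)\ray{f^2\rho}-\xi m=O(f|V|+\delta+e)\qquad\text{on }\Sigma',
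\]
and on $\Sigma''$ the left side is $O(m)$. Integrating over $\Sigma$ and using Lemma \ref{lem:error}, we find
\[
M|\bar\xi_{k+1}-\xi|\le C\big(M\sqrt D+\cZ+\sqrt{M\cZ}\big).
\]
The integrals of $Vf$ and $VW$ over $\Sigma'$ are $O(M\sqrt D)$. So we may replace $\tilde\xi$ by $\xi$ in their coefficients in \eqref{mvt}, and obtain
\begin{equation}\label{Ldot}
\begin{aligned}
\dot{\mathcal L}\le{}&\int_{\Sigma'}V\big(\Lambda_1(\xi)f-\Lambda_2(\xi)W\big)-c\,\mathcal B+CMD\\
&+C\sqrt D\,\big(\cZ+\sqrt{M\cZ}+h\mathcal B\big)+o_h .
\end{aligned}
\end{equation}

Let $\alpha=-\Lambda'(\xi)/(n+1)\ge c$. The explicit form of $\Lambda$ gives $\Lambda(\xi)=\alpha\xi(1-\beta^2\xi^2)$. Hence
\[
\Lambda_1(\xi)=\alpha\big((n+2)\xi-\beta^2\xi^3\big),\qquad\Lambda_2(\xi)=c_n\alpha .
\]
By the second formula of Lemma \ref{lem:rays}(c), on $\Sigma'$ we have
\[
\Lambda_1(\xi)f-\Lambda_2(\xi)W=-\alpha\beta^2\xi^2(\xi f-q)+O(f|V|+\delta+e).
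\]
Thus the integral in \eqref{Ldot} is at most
\[
-\alpha\beta^2\xi^2I+C_3\eps_0\cZ+CMD+C\sqrt{DM\cZ},
\]
where $C_3$ does not depend on $\eps_0$. Bounding $I$ from below by Lemma \ref{lem:defect}, we arrive at
\begin{align*}
\dot{\mathcal L}\le{}&-\big(c_3-C_3\eps_0-C\sqrt{\eps_1}\big)\cZ-\Big(c-\frac CN-Ch\Big)\mathcal B\\
&+C\sqrt{DM\cZ}+C_NMD+o_h,
\end{align*}
with $c_3>0$ independent of $\eps_0$. Choose $\eps_0$ small, then $N$ large and $\eps_1$ small. Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)}]
Take $\theta=\Lambda_-/(5\Lambda_+)$, and let $C$ be the constant of Proposition \ref{prop:mono}. Choose $T\ge1$ such that, for each $T'>T$ and all small $h$,
\[
C\sum_{T\le kh\le T'}hD_k\le\frac{\Lambda_-}4 .
\]
Then choose $M\ge M_0$ so large that Proposition \ref{prop:mono} applies and $\Theta_k<\theta M$ for $kh\le T$. This is possible by Lemma \ref{lem:outer}(a).

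Fix $T'$, let $h$ be small, and suppose that $\Theta$ first reaches $M$ at an index $k_2$ with $k_2h\le T'$. Let $k_1$ be the least index such that $\Theta_k\ge\theta M$ for $k_1\le k\le k_2$. Then $k_1h>T$. Since $|\Delta_k|\le C\sqrt h$, we have $\Theta_{k_1}\le2\theta M$ and $\Theta_{k_2}\le2M$. By Lemma \ref{lem:extent}, all steps from $k_1$ to $k_2$ are at level $M$. Summing Proposition \ref{prop:mono}, we get
\[
\tfrac35\Lambda_-M\le\mathcal L_{k_2}-\mathcal L_{k_1}\le\tfrac14\Lambda_-M+\sum h\,o_h,
\]
which is false for small $h$.

Hence $\Theta_k<M$, and so $F_k\le C_1M$, for $kh\le T'$ and small $h$. As $M$ does not depend on $T'$ and $f\to\infty$ at infinity, all these sets lie in a fixed ball $B_L$. So does $E(t)$.
\end{proof}

\section{Convergence to the geodesic ball}\label{sec:conv}

Assume now that $K(r)<K(0)$ for $r>0$, so that $\gamma>0$ away from the pole. All the sets under consideration lie in $B_L$, and constants may depend on $L$.

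Choose $\eps_1$ small. At every step with $D\le\eps_1$, Lemma \ref{lem:basic} and \eqref{mink} give $c\le\lambda\le C$ and $|E|=v$. In particular, Section \ref{sec:defect} applies. We will also use the bounded quantity
\[
\Psi_k=\int_{E_k}f\rho_k .
\]

\begin{lemma}\label{lem:tilt}
At steps with $D\le\eps_1$, we have $\int_\Sigma\varphi^2\sin^2\vartheta\le C\cZ$. If moreover $|E\triangle B_R|$ is small, then $1-\cos\vartheta\le C\sin^2\vartheta$ at every good point with $|r-R|$ small.
\end{lemma}

\begin{proof}
By Clairaut's relation for $f^{-2}g$, the quantity $\varphi\sin\vartheta/f$ is constant along rays. On a good ray we have $\int_0^{s_0}\gamma f^2\varphi^{-2}\,ds\ge c$, since a definite portion of it stays at a definite distance from the pole. The first claim follows from Lemma \ref{lem:rays}(d) and \eqref{bad}.

The second claim could fail only at a point where $\vartheta$ is close to $\pi$. The ray of such a point travels almost radially outwards for a length $s_0$. By Lemma \ref{lem:rays}(a), $E\setminus B_R$ would then contain a ball of fixed radius.
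\end{proof}

\subsection{Identification of the limit}

\begin{prop}\label{prop:conv}
We have $\cE_\infty=P(B_R)$. For every $\eps>0$, the inclusions $B_{R-\eps}\subset E_k\subset B_{R+\eps}$ hold at late times.
\end{prop}

\begin{proof}
Call a sequence $(h_j,k_j)$ \emph{admissible} if $h_j\to0$, $t_j=k_jh_j\to\infty$, the corresponding discrete flows lie in $B_L$ up to the index $k_j$, and $\cE_{k_j}\to\cE_\infty$. If one of the inclusions failed, it would fail along an admissible sequence. So we fix such a sequence, and pass to subsequences freely.

\emph{Step 1: choice of a step with small defect.} The drop of $\cE_k$ over the time interval $[t_j/2,t_j]$ tends to zero. Hence there are $T_j\to\infty$ such that
\begin{equation}\label{window}
\sum_{t_j-T_j\le kh_j<t_j}h_j\big(\sqrt{D_k}+D_k\big)\longrightarrow0 .
\end{equation}
By Lemma \ref{lem:evol},
\[
\dot\Psi\ge c\int_\Sigma|V|m-C(\sqrt D+D).
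\]
As $\Psi$ is bounded, each window contains a step at which $D+\int_\Sigma|V|m\le C/T_j$. Call the resulting sets $G_j$. Along them $\cZ\to0$, by Lemma \ref{lem:defect}.

\emph{Step 2: the limit of $G_j$.} We may assume that $G_j\to G$ in $L^1$, that the perimeter measures of $G_j$ converge weakly to a measure $\mathfrak m$, and that the multipliers converge to some $\lambda>0$.

By Lemma \ref{lem:tilt}, the derivatives of $\chi_{G_j}$ along the generators of the rotations tend to zero. So $G=\{r\in\mathcal A\}$ for some $\mathcal A\subset(0,\infty)$. Let $\eta(r)$ be smooth and constant near $0$. Then $\dv_\Sigma(\eta X)=n\eta f+\eta'\varphi\sin^2\vartheta$, and \eqref{firstvar} gives in the limit
\[
n\int\eta f\,d\mathfrak m=\lambda\,|\mathbb S^n|\int_{\mathcal A}(\eta\varphi^{n+1})'\,dr .
\]
Taking $\eta\ge0$ with support in $(0,\infty)$, we see that $\chi_{\mathcal A}$ is non-increasing. Thus $G=B_R$. The same identity then shows that $\mathfrak m$ is concentrated on $S_R$.

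By Lemma \ref{lem:tilt} and \eqref{bad}, it follows that $\int_{\partial G_j}(1-\cos\vartheta)\to0$. The divergence theorem, for a smooth field equal to $\partial_r$ near $S_R$, now gives $P(G_j)\to P(B_R)$. Since $|G_j|=v$, we conclude that $\cE_\infty=P(B_R)$.

\emph{Step 3: the inner inclusion.} The rays of $G_j$ which start in $B_{R-\eps/2}$ cover a volume at most $CP(G_j;B_{R-\eps/2})+C\cZ$, and this tends to zero. If $B_{R-\eps}\setminus G_j$ contained a point $z_j$, these rays would cover almost all of $G_j\cap B_{c\eps}(z_j)$, whose volume does not tend to zero. So $B_{R-\eps}\subset G_j$ for every $\eps>0$ and large $j$.

By Lemma \ref{lem:evol} and \eqref{window}, the sum of $\|(\rho_{k+1}-\rho_k)^-\|_{L^1}$ over the window tends to zero. The functions $\rho_k$ are uniformly Lipschitz. Hence $B_{R-\eps}\subset E_{k_j}$ for every $\eps>0$ and large $j$.

\emph{Step 4: the outer inclusion.} Step 3 and the volume bound give $E_{k_j}\to B_R$ in $L^1$, and we know that $\limsup P(E_{k_j})\le P(B_R)$. By lower semicontinuity, both the volume and the perimeter of $E_{k_j}$ outside $B_{R+\eps/2}$ tend to zero. The same holds uniformly for the indices between $k_j-1/h_j$ and $k_j$, since any choice of them is again admissible. Lemma \ref{lem:outer}(b), with $\sigma=\min(1,\eps/2)$, now shows that $E_{k_j}\subset B_{R+\eps}$ for large $j$.
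\end{proof}

Letting $h\to0$ proves Theorem \ref{main} (2). The proposition also shows that $P_0\ge P(B_R)$. As $E_0$ was arbitrary, $B_R$ minimizes the perimeter among bounded sets of its volume.

\subsection{Exponential convergence}

At late times, Proposition \ref{prop:conv} allows us to assume that $\Sigma$ lies in a thin shell around $S_R$. Put $\xi_R=\varphi(R)/f(R)$, and let $\Psi_R$ be the value of $\Psi$ for $B_R$.

\begin{lemma}\label{lem:quad}
At late steps with $D\le\eps_1$,
\begin{align}
\int_\Sigma\big((r-R)^2+1-\cos\vartheta\big)+|\xi-\xi_R|^2&\le C(\cZ+D),\label{q1}\\
\big(P(E)-P(B_R)\big)^++\big(\Psi_R-\Psi_{k+1}\big)^+&\le C(\cZ+D).\label{q2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tilt} and \eqref{bad}, $\mathcal T:=\int_\Sigma(1-\cos\vartheta)\le C\cZ$. We may assume that $\mathcal T$ is small, since otherwise there is nothing to prove.

Let $\mathfrak a(r)$ be the fraction of $S_r$ covered by $E$. The field $\varphi^{-n}\partial_r$ is divergence free, so $\mathfrak a(r_2)\le\mathfrak a(r_1)+C\mathcal T$ for a.e.\ $r_1<r_2$. Hence there is $R'$ in the shell such that $\mathfrak a\ge1/3$ below $R'$ and $\mathfrak a\le2/3$ above $R'$. By \eqref{coarea} and the isoperimetric inequality on the slices,
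\[
|E\triangle B_{R'}|\le C\sqrt{\mathcal T},\qquad
\int_{E\triangle B_{R'}}|r-R'|\le C\sqrt{\mathcal T}\Big(\int_\Sigma(r-R')^2\Big)^{1/2}.
\]
The divergence theorem for $(r-R')^2\partial_r$ gives
\[
\int_\Sigma(r-R')^2\le C\mathcal T+C\int_{E\triangle B_{R'}}|r-R'| .
\]
Also $|R-R'|\le C\sqrt{\mathcal T}$, because $|E|=|B_R|$. Together these yield
\[
\int_\Sigma(r-R)^2+\int_{E\triangle B_R}|r-R|\le C\mathcal T .
\]

For a fixed smooth function $\eta(r)$, apply the divergence theorem to $\eta\,\partial_r$ and use $|E|=|B_R|$ once more. We obtain
\begin{equation}\label{radial}
\int_\Sigma\eta=\eta(R)P(B_R)+O(\mathcal T).
\end{equation}
The choice $\eta=1$ gives the first bound in \eqref{q2}. The choices $\eta=f$ and $\eta=\varphi$, together with \eqref{mink}, give $|\xi-\xi_R|\le C(\mathcal T+\sqrt D)$. This completes \eqref{q1}.

Finally, let $\eta(r)=\int_R^rf^{-1}$. This function is $1$-Lipschitz for the metric $f^{-2}g$, so $\rho\ge\eta\circ\pi-\eta$ on $E$. Therefore
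\[
\Psi_{k+1}\ge\int_\Sigma m\eta-\int_Ef\eta .
\]
Since $\Psi_R=-\int_{B_R}f\eta$, the last term equals $\Psi_R+O(\mathcal T)$. On $\Sigma'$ we have
\[
(n+1)m=\varphi(R)+O\big(|V|+\delta+|r-R|+|\xi-\xi_R|\big).
\]
Thus \eqref{q1}, \eqref{radial} and the definition of $\cZ$ show that $\int_\Sigma m\eta=O(\cZ+D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
Consider first a late step with $D\le\eps_1$. By \eqref{q1}, we have $\|\xi f-q\|_{L^2(\Sigma)}^2\le C(\cZ+D)$. Hence $I\le C\sqrt{D\cZ}+CD$, and Lemma \ref{lem:defect} gives
\begin{equation}\label{ZB}
\cZ\le C_ND+\frac CN\,\mathcal B_0 .
\end{equation}
Multiply \eqref{evol} by $f$ and integrate. On $\Sigma'$ we have $(n+1)m/f=\xi+O(|V|+\delta)$. Using \eqref{q1}, we find
\[
\dot\Psi\ge\frac{\xi_R}{n+1}\int_\Sigma V+c\,\mathcal B_0-C(\cZ+D)-o_h .
\]
Put $\widetilde\Psi_k=\Psi_k-\frac{\xi_R}{n+1}(|E_k|-v)$. By Lemma \ref{lem:LS}, and by \eqref{ZB} with $N$ large,
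\[
\dot{\widetilde\Psi}\ge\cZ-CD-o_h .
\]
At steps with $D>\eps_1$ we set $\cZ=0$. The last inequality then remains true, by Lemmas \ref{lem:basic}(e) and \ref{lem:evol}.

For a large constant $C_4$, define
\[
Y_k=\Psi_R-\widetilde\Psi_k+C_4\big(\cE_k-P(B_R)\big).
\]
At all late steps we then have
\[
\dot Y\le-(\cZ+D)+o_h,\qquad Y_{k+1}+\big(\cE_{k+1}-P(B_R)\big)^+\le C(\cZ+D).
\]
The second inequality is \eqref{q2} when $D\le\eps_1$, and is trivial otherwise. It follows that $(1+ch)Y_{k+1}\le Y_k+h\,o_h$. Therefore
\[
\limsup_{h\to0}Y_{\lfloor t/h\rfloor}\le Ce^{-ct}.
\]
By Proposition \ref{prop:conv}, $|Y_k|$ is arbitrarily small at late times. Summing the inequality for $\dot Y$ from $t$ to $t'$ and letting $t'\to\infty$, we conclude that for large $t$
\[
\limsup_{h\to0}\sum_{t\le kh\le t+1}h(\cZ_k+D_k)\le Ce^{-ct}.
\]

Since $\cE_k$ is non-increasing, this gives
\[
0\le P(E(t))-P(B_R)\le\cE(t)-P(B_R)\le Ce^{-ct}.
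\]
Lemma \ref{lem:basic}(e), with $\eta=e^{-ct/2}$, gives $|E(t+1)\triangle E(t)|\le Ce^{-ct/2}$. Summing over consecutive unit intervals and using (2) completes the proof.
\end{proof}

\end{document}
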